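\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\lie}[1]{\mathfrak{#1}}
\def\End{\mathop{\rm End}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{{\mathbf P}}

\begin{document}
\title{On the local isometries of moduli spaces of stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it Subject classification}: Primary 14H60, 53C26; Secondary 14C34, 53C24}
\tableofcontents

\section{Introduction}
The moduli space $N$ of stable bundles on a compact Riemann surface $\Sigma$ carries a natural K\"ahler metric, the $L^2$ metric of Narasimhan and Atiyah--Bott \cite{AB}. We consider the Torelli problem for this metric in its local form. Does an arbitrarily small open subset of $N$, with its metric, determine the curve? Does it determine which bundles its points represent?

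The known Torelli theorems are global. Those of Mumford--Newstead \cite{MN}, Narasimhan--Ramanan \cite{NR}, Kouvidakis--Pantev \cite{KP} and Hwang--Ramanan \cite{HR} recover $\Sigma$ from the whole algebraic variety, as do the versions for principal bundles \cite{BH} and parabolic bundles \cite{AG}. For vector bundles of coprime rank and degree, $N$ is compact and simply connected, so a local isometry extends by analytic continuation and these theorems can be applied. In general the metric is incomplete and that argument is unavailable. Moreover the global theorem can be false. For parabolic bundles on $\CP^1$ with small weights, the complex manifold $N$ does not depend on the marked points at all.

We answer the first question affirmatively for every simple group in every genus $g\ge 2$, and for rank two parabolic bundles with $n$ marked points whenever $2g+n\ge5$: any open piece of the K\"ahler manifold $N$ determines the marked curve (Theorem \ref{torelli}). There is a single unavoidable ambiguity, between a curve of genus two and its six branch points. For vector bundles of any rank and degree in genus $g\ge4$ we also answer the second question. Every Riemannian isometry between connected open subsets comes from an isomorphism of curves, tensoring with a line bundle, duality and conjugation (Theorem \ref{rigid}). We do not settle the second question in the other cases, nor the first for the remaining small values of $(g,n)$.

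The proof passes through hyperk\"ahler geometry. As Hitchin observes in \cite{Hit3}, the uniqueness theorem of Feix \cite{Feix} and Kaledin \cite{Kal} implies that the metric on $N$ determines the metric on the Higgs bundle moduli space. It therefore determines the moment map for the circle action on the whole of each cotangent space. We show that the leading term of this function at infinity is the integral of the squared moduli of the eigenvalues of the Higgs field. Its Levi form recovers the Hitchin fibration, and its restriction to the differentials of top degree $h$ is the pseudonorm $\int_\Sigma|a|^{2/h}$.

That such a norm remembers the curve is an idea of Royden \cite{Roy}, developed by Earle--Kra \cite{EK}, Markovic \cite{Mar} and Chi--Yau \cite{CY}. We use a variant of Rudin's Fourier transform argument \cite{Rud}, which also detects where a Higgs field is nilpotent. The use of the graded Hitchin base in Torelli problems comes from \cite{KP,HR}, and the final step from nilpotent cones to bundles follows Biswas--G\'omez--Mu\~noz \cite{BGM}.

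\section{The moment map at infinity}
\subsection{The moduli spaces}\label{spaces}
Let $\Sigma$ have genus $g$ and canonical bundle $K$, and let $D$ be a set of $n$ points of $\Sigma$. We treat two cases together.
\begin{itemize}
\item[(A)] Here $n=0$, $g\ge2$ and $G$ is a compact connected simple Lie group with Lie algebra $\lie g$. The manifold $N$ is a component of the moduli space of stable $G^c$-bundles with only central automorphisms. We also allow the moduli space of stable vector bundles of rank $r\ge 2$ with a fixed determinant of any degree, and then $\lie g=\lie{su}(r)$.
\item[(B)] Here $n\ge1$, $2g+n\ge5$ and $\lie g=\lie{su}(2)$. The manifold $N$, assumed nonempty, is the moduli space of stable parabolic bundles of rank two with fixed determinant, with two distinct weights at each point of $D$.
\end{itemize}
Put $m=\dim N$. Primes will denote the data of a second moduli space of either type.

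A cotangent vector at $P\in N$ is a Higgs field $\Phi=\varphi\, dz$. In case (A) it is a holomorphic section of $\ad P\otimes K$. In case (B) it is trace-free, and near a point $z=0$ of $D$, in a frame whose first vector spans the flag,
\begin{equation}
\varphi=\begin{pmatrix}\alpha&\beta/z\\ \gamma&-\alpha\end{pmatrix}
\label{par}
\end{equation}
with $\alpha,\beta,\gamma$ holomorphic. We regard $\lie g^c$ as an algebra of matrices with the Hilbert--Schmidt norm, using the standard representation for vector bundles and the adjoint representation otherwise.

We need the following facts, from \cite{Hit1,Sim2} in case (A) and \cite{Sim1,Kon} in case (B).
\begin{itemize}
\item For each $(P,\Phi)\in T^*N$ there is a harmonic metric, whose curvature on the adjoint bundle is $-[\Phi,\Phi^*]$ over $\Sigma\backslash D$. Near a point of $D$ the function $|z\varphi|$ is bounded.
\item $T^*N$ is open in the moduli space of Higgs bundles and inherits a hyperk\"ahler metric. Its holomorphic symplectic form is a constant multiple of the canonical one, and on the zero section it induces the metric of $N$.
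\item The circle action $\Phi\mapsto e^{i\theta}\Phi$ is isometric. Its moment map is a constant multiple of the finite energy
$${\mathcal E}(\Phi)=\int_\Sigma|\varphi|^2\,dx\,dy,$$
computed with the harmonic metric of $(P,\Phi)$.
\end{itemize}

Let $d_1\le\dots\le d_l=h$ be the degrees of the basic invariant polynomials of $\lie g^c$. The top degree $h$ is the Coxeter number and occurs just once. These polynomials are coordinates on $\lie c=\lie t^c/W$, and they define the Hitchin map \cite{Hit2}
$$\chi:T^*N\rightarrow B=\bigoplus_j H^0(\Sigma,K^{d_j}((d_j-1)D)),\qquad \dim B=m.$$
We grade $\C[B]$ by the degrees $d_j$, and write
$$L=K^h((h-1)D),\qquad V=H^0(\Sigma,L)\subset B.$$

For $c\in\lie c$ put $\nu(c)=|\lambda|^2$, where $\lambda\in\lie t^c$ lies over $c$. This is the sum of the squared moduli of the eigenvalues of any element with invariants $c$. It is a continuous plurisubharmonic function. By homogeneity, $\nu(b)\,dx\,dy$ is a well-defined density on $\Sigma$ for each $b\in B$. Define
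$$k(b)=\int_\Sigma\nu(b)\,dx\,dy,\qquad \kappa=k\circ\chi.$$
For $a\in V$ we have $k(a)=\mathrm{const}\cdot\int_\Sigma|a|^{2/h}$. No harmonic metric enters the definition of $\kappa$. The aim of this section is to recover $\kappa$ from the metric on $N$.

\subsection{The hyperk\"ahler extension}
The next proposition is a consequence of the uniqueness theorem in \cite{Feix,Kal}, applied to Higgs bundles as in \cite{Hit3}. The proof is short and we include it.

\begin{prp}\label{unique}
Let $f:U\rightarrow U'$ be a biholomorphism of connected open subsets of $N$ and $N'$ which preserves the metric up to a constant factor. Then some constant multiple $F:T^*U\rightarrow T^*U'$ of its cotangent lift satisfies ${\mathcal E}'\circ F=\mathrm{const}\cdot{\mathcal E}$, with a positive constant.
\end{prp}
\begin{prf}
Rescale one of the metrics so that $f$ is an isometry, and use $f$ to identify $U$ with $U'$. Take coordinates $z_i$ on $U$ and dual coordinates $w_i$ on the fibres. A hyperk\"ahler metric is real analytic. Near a point of the zero section it therefore has a circle-invariant K\"ahler potential $u=\sum_{q\ge0}u_q$, where $u_q$ is a polynomial of bidegree $(q,q)$ in $(w,\bar w)$.

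The algebraic relation between the K\"ahler form and the holomorphic symplectic form includes the equations
$$\sum_i\left(u_{z_i\bar z_j}u_{w_i\bar w_s}-u_{w_i\bar z_j}u_{z_i\bar w_s}\right)=c\,\delta_{js}$$
for a constant $c>0$. After dilating the fibres we may take $c=1$ for both metrics. The part of bidegree $(q-1,q-1)$ expresses
$$\sum_i(u_0)_{z_i\bar z_j}(u_q)_{w_i\bar w_s}$$
in terms of $u_1,\dots,u_{q-1}$. The matrix $(u_0)_{z_i\bar z_j}$ is the metric of $U$, and for $q\ge1$ the polynomial $u_q$ is determined by its mixed Hessian in $w$. By induction the two metrics agree near the zero section, and by analyticity they agree on $T^*U$. So do the moment maps which vanish on the zero section.
\end{prf}

\subsection{The limit}
Much finer asymptotics for large Higgs fields are known when the eigenvalues are generically distinct, see for example \cite{Moc}. We need only an integrated estimate, valid for all fields, which comes from the Bochner inequality used by Simpson \cite{Sim1,Sim2}.

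\begin{prp}\label{limit}
There is a constant $C$ such that $0\le {\mathcal E}-\kappa\le C\sqrt{\mathcal E}$ on $T^*N$. Hence
$$\kappa(\Phi)=\lim_{t\rightarrow\infty}t^{-2}{\mathcal E}(t\Phi).$$
\end{prp}
\begin{prf}
Let $\varphi$ be a $d\times d$ matrix, upper triangular in a unitary basis. The sum of the first $s$ diagonal entries of $[\varphi,\varphi^*]$ is $\sum_{i\le s<j}|\varphi_{ij}|^2$. Summing over $s$ gives a form of Henrici's inequality \cite{Hen}:
\begin{equation}
0\le|\varphi|^2-\sum_i|\varphi_{ii}|^2\le d^{3/2}\,|[\varphi,\varphi^*]|.
\label{henrici}
\end{equation}

Now let $\Phi\ne0$. Since $\varphi$ is holomorphic and the curvature is $-[\Phi,\Phi^*]$, we have, as distributions on $\Sigma\backslash D$,
$$\partial_z\partial_{\bar z}\log|\varphi|^2\ge\frac{\langle[[\varphi,\varphi^*],\varphi],\varphi\rangle}{|\varphi|^2}=\frac{|[\varphi,\varphi^*]|^2}{|\varphi|^2}.$$
Near a point of $D$ the function $\log|z\varphi|^2$ is subharmonic and bounded above, so it extends subharmonically. These local functions are the weights of a singular metric on $K(D)$ whose curvature is a positive measure. Its total mass is fixed by the degree, and so
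$$\int_\Sigma\frac{|[\varphi,\varphi^*]|^2}{|\varphi|^2}\,dx\,dy\le\pi(2g-2+n).$$
Integrating (\ref{henrici}) and using the Cauchy--Schwarz inequality gives the estimate. The limit follows because $\kappa(t\Phi)=t^2\kappa(\Phi)$.
\end{prf}

Call a holomorphic vector bundle isomorphism $F:T^*U\rightarrow T^*U'$, covering a biholomorphism of connected open sets, {\it spectral} if $\kappa'\circ F=\kappa$. By Propositions \ref{unique} and \ref{limit}, every holomorphic local isometry or homothety is covered by a spectral isomorphism. We do not ask that $F$ be symplectic, and this freedom will be used in Section \ref{riem}.

\section{The integrable system}
\subsection{The fibres}
We need two properties of $\chi$. Both are essentially known.

\begin{lemma}\label{fibres}
\begin{enumerate}
\item For $P$ in a dense Zariski open subset of $N$, the restriction $\chi_P:T_P^*N\rightarrow B$ is finite and surjective.
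\item Let $b$ be a general point of an irreducible hypersurface $R\subset B$. Then the critical points of $\chi$ in $\chi^{-1}(b)$ form a set of dimension less than $m$.
\end{enumerate}
\end{lemma}
\begin{prf}
1. The canonical $1$-form vanishes on the smooth part of the reduced nilpotent cone $\chi^{-1}(0)$. In case (A) this is the theorem of \cite{Lau,Gin}. In case (B) Laumon's argument applies as follows. On a dense open subset of a component other than the zero section, the line bundles $\ker\Phi$ have constant degree and constant incidence with the flags. The corresponding deformations of the bundle are represented by cocycles of parabolic endomorphisms preserving $\ker\Phi$, and these pair trivially with $\Phi$.

It follows that the zero section is the only component of the cone which dominates $N$. So $\chi_P^{-1}(0)=\{0\}$ for general $P$. A weighted homogeneous map with this property, between affine spaces of the same dimension, is finite and surjective.

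2. The tangent space at $(P,\Phi)$ is the first hypercohomology of the two-term complex defined by $\ad\Phi$. As $\Sigma$ is a curve, it maps onto $H^0(\Sigma,{\mathcal Q})$, where ${\mathcal Q}$ is the cokernel sheaf. Differentiating the invariant polynomials gives a map
$${\mathcal Q}\rightarrow\bigoplus_j K^{d_j}((d_j-1)D).$$
At a point of $\Sigma\backslash D$ where $\varphi$ is a regular element, this is an isomorphism \cite{Kos2}. At a point of $D$ we have $-\det\varphi=\alpha^2+\beta\gamma/z$, so it is surjective unless $\beta(0)=\gamma(0)=0$. If it is surjective everywhere then its kernel is torsion, and it is surjective on global sections. Thus at a critical point of $\chi$, either $\varphi$ is somewhere irregular or $\beta(0)=\gamma(0)=0$ at a point of $D$.

Consider case (A). The discriminant on $\lie c$ is, up to a constant, monic in the top invariant, since nonzero points on the top coordinate axis are regular semisimple \cite{Kos1}. When the lower components of $b$ are fixed, only finitely many top components therefore make the discriminant vanish identically on $\Sigma$. As $\dim V\ge2$, the discriminant of a general $b\in R$ is not identically zero. For such $b$ the Hitchin fibre has dimension $m$, and the fields which are somewhere irregular form a subset of smaller dimension. This is the corresponding result for affine Springer fibres \cite{KL}, combined with the product formula; see \cite[4.15--4.16]{Ngo}.

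In case (B), suppose first that the general $b\in R$ has a pole at every point of $D$. Then $\beta(0)\gamma(0)\ne0$, the flags are determined by $\Phi$, and the spectral curve in the total space of $K(D)$ is integral. By \cite{BNR} the fibre is open in its compactified Prym variety, of dimension $m$, and the irregular fields correspond to sheaves which are not locally free. These have smaller dimension, because line bundles are dense in the compactified Jacobian of an integral curve on a smooth surface \cite{AIK}.

Otherwise $R=H^0(\Sigma,K^2(D-p))$ for some $p\in D$. This line bundle has degree at least $2g$, so a general section $b$ has simple zeros, none of them on $D$. A critical point must then satisfy $\beta(0)=\gamma(0)=0$ at $p$. By (\ref{par}), $\Phi$ is holomorphic at $p$ and the flag is one of its two eigenlines. Such fields are parametrized, up to this finite choice, by a subset of the Prym variety for $(\Sigma,D-p)$, which has dimension $m-1$.
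\end{prf}

If $U$ is small, a fibre of $\chi$ meets $T^*U$ in many components. The next lemma shows that a first integral which is polynomial on the cotangent spaces cannot distinguish them.

\begin{lemma}\label{integral}
Let $U\subset N$ be connected and open, and let $a$ be a holomorphic function on $T^*U$ which is polynomial on each cotangent space. If $da$ annihilates $\ker d\chi$ on a dense open set, then $a\in\chi^*\C[B]$.
\end{lemma}
\begin{prf}
By analytic continuation we may shrink $U$, and so assume that $\chi_P$ is finite for all $P\in U$. Near a general point $(P,\Phi)$ we have $a=\psi\circ\chi$ for a holomorphic germ $\psi$, and $\chi_P$ is a local biholomorphism at $\Phi$. The polynomial $a|_{T_P^*N}$ is integral over $\C[B]$. Let $Q(b,y)$ be its monic minimal polynomial. Then $Q(b,\psi(b))=0$, so $Q(\chi,a)=0$ near the chosen point and hence on all of $T^*U$.

Let $\tilde B$ be the normalization of the irreducible variety $Q=0$. The map $(\chi,a)$ lifts to a holomorphic map $\tilde\chi:T^*U\rightarrow\tilde B$. On each cotangent space $\tilde\chi$ is finite, and hence surjective.

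Suppose that $\tilde B\rightarrow B$ has degree greater than one. Since $B$ is smooth and simply connected, purity of the branch locus shows that the map is ramified along a divisor. Let $\tilde b$ be a general point of this divisor, with image $b$. Every point of $\tilde\chi^{-1}(\tilde b)$ is a critical point of $\chi$ in $\chi^{-1}(b)$. But this set meets every cotangent space over $U$, so it has dimension at least $m$. This contradicts Lemma \ref{fibres}. Therefore $Q$ is linear in $y$.
\end{prf}

\subsection{The Levi form}
\begin{prp}\label{base}
A spectral isomorphism $F$ induces a graded polynomial isomorphism $\Psi:B\rightarrow B'$ such that $\chi'\circ F=\Psi\circ\chi$ and $k'\circ\Psi=k$. Moreover $h=h'$, and there is a linear isomorphism $T:V\rightarrow V'$ with
\begin{equation}
\Psi(b+a)=\Psi(b)+Ta\qquad(b\in B,\ a\in V).
\label{affine}
\end{equation}
\end{prp}
\begin{prf}
Over a dense Zariski open set $B^0\subset B$ the cameral covers form a smooth family of curves. In case (B) these are the double covers defined by $\sqrt b$. Up to a constant, $k(b)$ is the squared $L^2$ norm of the tautological $\lie t^c$-valued holomorphic $1$-form on the cover. The bilinear relations express it as a Hermitian form in the periods, which vary holomorphically. Hence $k$ is real analytic on $B^0$.

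It is also strictly plurisubharmonic there. Given $b_0\in B^0$, choose a small disc in $\Sigma\backslash D$ on whose closure $b_0$ avoids the discriminant. Each nearby $b$ lifts over the disc to a function $\lambda(b,z)\in\lie t^c$, holomorphic in both variables. The disc contributes $\int|\dot\lambda|^2\,dx\,dy$ to the Levi form of $k$ in a direction $\dot b$, and this is positive if $\dot b\ne0$. The integral over the rest of $\Sigma$ is plurisubharmonic.

On a dense open subset of $T^*N$, the null space of the Levi form of $\kappa=k\circ\chi$ is therefore exactly $\ker d\chi$. Since $F$ is holomorphic and preserves $\kappa$, it takes $\ker d\chi$ to $\ker d\chi'$ on a dense open set. Applying Lemma \ref{integral} to the components of $\chi'\circ F$ gives $\Psi$, and doing the same for $F^{-1}$ gives its inverse. It is graded because $F$ is linear on the fibres, and it preserves $k$ because $\chi(T^*U)=B$.

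The graded algebras $\C[B]$ and $\C[B']$ thus have the same number of generators in each degree, so $h=h'$. A generator of degree less than $h$ pulls back to a polynomial in such generators. A generator of degree $h$ pulls back to a linear form on $V$ plus a polynomial in the others. This is (\ref{affine}).
\end{prf}

\section{The curve}
\subsection{The Fourier transform}
The line bundle $L$ has degree at least $2g+1$, and so is very ample, unless $g=2$, $n=0$ and $\lie g=\lie{su}(2)$. In that case every quadratic differential is pulled back from one on $\CP^1$ with at most simple poles at the six branch points. So $B$ is the Hitchin base of this marked line, and the two functions $k$ agree up to a constant. We define the {\it marked curve of $N$} to be $\CP^1$ with its six branch points in this case, and $(\Sigma,D)$ in all others. As only $B$ and $k$ are used below, we may assume that $L$ is very ample.

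Evaluation identifies each line $L_p^*$ with a line in $V^*$. It embeds the complement of the zero section in $L^*$ as a closed submanifold ${\mathcal C}$ of $V^*\backslash\{0\}$.

Fix an area form $dA$ on $\Sigma$ and a Hermitian metric on $L$. Let $u$ be a continuous function on $L|_{\Sigma\backslash D}$ whose restrictions $u_p$ to the fibres satisfy
$$|u_p(t)|\le w(p)(1+|t|),$$
where $w$ is continuous on $\Sigma\backslash D$ and integrable. Define a tempered function on $V$ by
$$I_u(a)=\int_\Sigma u_p(a(p))\,dA.$$
We normalize Fourier transforms by $\langle\hat v,\eta\rangle=\int v\,d\mu_\eta$, where $\mu_\eta$ is the measure with Schwartz density whose Fourier transform is the test function $\eta$. This requires no choice of Lebesgue measure.

\begin{lemma}\label{fourier}
For every test function $\eta$ on $V^*$,
$$\langle\hat I_u,\eta\rangle=\int_\Sigma\langle\hat u_p,\eta|_{L_p^*}\rangle\,dA.$$
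If $I_u=0$, then $u_p$ is a polynomial in $t$ and $\bar t$ for every $p\notin D$.
\end{lemma}
\begin{prf}
The image of $\mu_\eta$ under the evaluation map $V\rightarrow L_p$ has Fourier transform $\eta|_{L_p^*}$. The formula now follows from Fubini's theorem.

Any compactly supported smooth function on ${\mathcal C}$ extends to a test function on $V^*$. In a local trivialization over $\Sigma\backslash D$, take it to be a product $\eta_1(p)\eta_2(\tau)$ with $\eta_2$ supported away from $0$. If $I_u=0$, the continuous function $p\mapsto\langle\hat u_p,\eta_2\rangle$ integrates to zero against every $\eta_1$, and so vanishes. Thus $\hat u_p$ is supported at the origin.
\end{prf}

\subsection{The Torelli theorem}
\begin{prp}\label{curve}
The map $T$ of Proposition \ref{base} is induced by an isomorphism $\sigma$ of the marked curves of $N$ and $N'$, together with an isomorphism $L\cong\sigma^*L'$.
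\end{prp}
\begin{prf}
We have $k|_V=I_u$, where $u_p(t)\,dA$ is a positive constant times the density $|t|^{2/h}$. Since $0<2/h<2$, the Fourier transform of $|t|^{2/h}$ on $\C$ is, away from the origin, a nonzero multiple of $|\tau|^{-2-2/h}$. By Lemma \ref{fourier}, the support of $\hat I_u$ in $V^*\backslash\{0\}$ is exactly ${\mathcal C}$.

As $k'(Ta)=k(a)$, the transpose of $T$ takes ${\mathcal C}'$ onto ${\mathcal C}$. This gives an isomorphism $\sigma:\Sigma\rightarrow\Sigma'$ and an isomorphism $L\cong\sigma^*L'$ which induce $T$. Use them to transfer the density $u'\,dA'$ to $L$. By Lemma \ref{fourier}, on each fibre its difference from $u\,dA$ is a polynomial. It is also a multiple of $|t|^{2/h}$, so it is zero. Finally, if $t$ is a local generator of $L$, the density $|t|^{2/h}$ is unbounded precisely at the points of $D$. Hence $\sigma(D)=D'$.
\end{prf}

\begin{thm}\label{torelli}
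Let $N$ and $N'$ be moduli spaces of type {\rm(A)} or {\rm(B)}. Suppose that a nonempty open subset of $N$ is holomorphically isometric, up to a constant factor, to an open subset of $N'$. Then their marked curves are isomorphic, and the basic invariants of $\lie g$ and $\lie g'$ have the same degrees.
\end{thm}
\begin{prf}
On a connected open set the isometry is covered by a spectral isomorphism, so Propositions \ref{base} and \ref{curve} give the first assertion and $h=h'$. If $h=2$, both Lie algebras are $\lie{su}(2)$. Otherwise both spaces are of type (A) and have the same genus. The number of generators of $\C[B]$ of degree $d$ is then $(2d-1)(g-1)$ times the multiplicity of $d$ among the $d_j$, so these multiplicities agree.
\end{prf}

\begin{rmk}
The degrees determine $\lie g$, except that they do not separate $\lie{so}(2l+1)$ from $\lie{sp}(l)$.
\end{rmk}

\subsection{Examples}
\begin{ex}
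Take $\Sigma=\CP^1$, $n\ge5$, trivial determinant and small equal weights. A stable parabolic bundle is then trivial as a vector bundle, and $N$ is the space of stable configurations of $n$ flags modulo $PGL(2,\C)$. For $n=5$ it is the del Pezzo surface of degree five. This complex manifold is independent of $D$. By Theorem \ref{torelli}, the K\"ahler structures defined on it by two projectively inequivalent sets $D$ have no isomorphic open subsets.
\end{ex}

\begin{ex}
For $g=2$ and rank two with trivial determinant, the semistable moduli space is $\CP^3$ for every curve. The germ of the metric at any stable point nevertheless determines the six branch points, and hence the curve.

The convention in the definition of the marked curve cannot be dropped. Take parabolic bundles on $\CP^1$ whose weights differ by $1/2$ at each of the six points. Their flat adjoint bundles pull back to flat $SO(3)$-bundles on the double cover. Pull-back doubles the squared norm of a harmonic form, and both moduli spaces have dimension three. So this map is a homothety near a general point.
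\end{ex}

\section{The bundle}
From now on $N$ and $N'$ are moduli spaces of stable vector bundles with fixed determinant, of ranks $r$ and $r'$, and $g\ge4$. Here $h=r$, and a point of $\lie c$ is a polynomial $\lambda^r+c_2\lambda^{r-2}+\dots+c_r$.

\subsection{Nilpotent cones}
We shall use two results. The first is that, for $g\ge4$, a general $E\in N$ satisfies $H^0(\Sigma,\End_0E(p))=0$ for every $p\in\Sigma$ \cite{HR,BGM}. By Serre duality $\End_0E\otimes K$ is then generated by its sections, and we call a bundle with this last property {\it general}. The second is the theorem of \cite{BPW}: the group of linear automorphisms of $\lie{sl}(r,\C)$ which preserve the nilpotent cone is the product of the scalars and the group of Lie algebra automorphisms.

\begin{prp}\label{bundle}
Let $F$ be a spectral isomorphism covering $f$. Then $r=r'$, and there is an isomorphism $\sigma:\Sigma\rightarrow\Sigma'$ with the following property. Whenever $E$ and $E'=f(E)$ are general, $F_E:T_E^*N\rightarrow T^*_{E'}N'$ is a scalar multiple of the map induced by $\sigma$ and an isomorphism of Lie algebra bundles $\End_0E\cong\sigma^*\End_0E'$.
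\end{prp}
\begin{prf}
We have $r=r'$ by Proposition \ref{base}. Identify the curves by Proposition \ref{curve}. Then $T$ is induced by an automorphism of $K^r$ and preserves $k$, so it is a scalar of modulus one. Multiplying $F$ by a suitable scalar of modulus one, we may assume that $T=1$.

Fix $b\in B$. By (\ref{affine}), $k(\Psi(b)+a)=k(b+a)$ for all $a\in V$. Write $c+t$ for the result of adding $t$ to the last coordinate of $c\in\lie c$. Lemma \ref{fourier} shows that, for every $p\in\Sigma$,
\begin{equation}
\nu(\Psi(b)(p)+t)-\nu(b(p)+t)
\label{difference}
\end{equation}
is a polynomial in $t$ and $\bar t$.

Put $t=-s^r$. For large $|s|$ the roots of $c+t$ are the numbers $\lambda(\zeta s)$ with $\zeta^r=1$, where
$$\lambda(s)=s+\sum_{i\ge1}\lambda_is^{-i}.$$
There is no constant term because the roots sum to zero. Hence $\nu(c+t)=r|s|^2+O(1)$, so the polynomial (\ref{difference}) is bounded and therefore constant.

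Suppose now that $b(p)=0$, and take $c=\Psi(b)(p)$. Then $\nu(c+t)-r|s|^2$ is constant. Its mean over the circle $|s|=\rho$ is $r\sum_{i\ge1}|\lambda_i|^2\rho^{-2i}$, so every $\lambda_i$ vanishes and $c=0$. The same argument applies to $\Psi^{-1}$. We conclude that $\Phi(p)$ is nilpotent if and only if $(F\Phi)(p)$ is nilpotent.

Let $E$ and $E'$ be general. The translations of $\lie{sl}(r,\C)$ which preserve its nilpotent cone form a proper linear subspace, invariant under conjugation, and this must be zero. Since evaluation at $p$ is surjective, the translations of $T_E^*N$ preserving $\{\Phi:\Phi(p)\mbox{ nilpotent}\}$ are exactly the fields which vanish at $p$. So $F_E$ matches the kernels of evaluation at every point, and descends to a holomorphic isomorphism
$$\End_0E\otimes K\cong\End_0E'\otimes K$$
which preserves the nilpotent cones. By \cite{BPW} this is a Lie algebra isomorphism multiplied by a holomorphic function on $\Sigma$, and the function is constant.
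\end{prf}

\subsection{Riemannian isometries}\label{riem}
We first show that the Riemannian metric determines the complex structure up to sign.

\begin{prp}\label{holonomy}
On any connected open subset of $N$, the only parallel orthogonal complex structures are the given one and its negative.
\end{prp}
\begin{prf}
Suppose that the holonomy of a small ball in $N$ is reducible. By the de Rham decomposition, some open set $U$ is a K\"ahler product $U_1\times U_2$ with factors of positive dimension. Each factor is real analytic, and so has a circle-invariant hyperk\"ahler extension near the zero section of its cotangent bundle \cite{Feix,Kal}. By the proof of Proposition \ref{unique}, the product of these extensions is the Higgs bundle metric, up to a dilation of the fibres.

The energy is therefore invariant under $F_\theta(\xi_1,\xi_2)=(e^{i\theta}\xi_1,\xi_2)$ near the zero section, and by analyticity on all of $T^*U$. By Proposition \ref{limit} each $F_\theta$ is spectral. Fix a general $E\in U$. The curve $\Sigma$ has finitely many automorphisms, and so does the Lie algebra bundle $\End_0E$, because $H^0(\Sigma,\End_0E)=0$. Proposition \ref{bundle} then says that the maps $F_\theta$ on $T_E^*N$ are finite in number modulo scalars. This is false, so the local holonomy is irreducible.

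The algebra of parallel endomorphisms is thus either $\C$ or the quaternions. In the second case the metric is locally hyperk\"ahler, so by analyticity $N$ is Ricci-flat. But the semistable moduli space has ample anticanonical bundle \cite{DN}, and the complement of $N$ in it has codimension at least two. Hence $N$ contains a complete curve on which $c_1(N)$ is positive, which is a contradiction.
\end{prf}

Call an isomorphism $N\rightarrow N'$ {\it standard} if it has the form
$$E\mapsto\sigma_*E\otimes M\qquad\mbox{or}\qquad E\mapsto\sigma_*E^*\otimes M$$
for an isomorphism $\sigma:\Sigma\rightarrow\Sigma'$ and a line bundle $M$. We use the same word for such a map preceded by complex conjugation, which identifies $N$ antiholomorphically with a moduli space on the conjugate curve. Standard maps are isometries. There are only finitely many of them, because the determinants fix $M^r$.

\begin{thm}\label{rigid}
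Let $N$ and $N'$ be moduli spaces of stable vector bundles with fixed determinant, of any degrees and of ranks $r,r'\ge2$, on curves of genus $g\ge4$ and $g'\ge 2$. Every Riemannian isometry from a nonempty connected open subset of $N$ onto an open subset of $N'$ is the restriction of a standard map.
\end{thm}
\begin{prf}
By Proposition \ref{holonomy} the isometry $f$ is holomorphic or antiholomorphic. Conjugating $\Sigma$ if necessary, we may take it to be holomorphic. It is then covered by a spectral isomorphism. By Proposition \ref{bundle}, for $E$ in a dense open subset of the domain, $\End_0E$ and $\sigma^*\End_0f(E)$ are isomorphic Lie algebra bundles. So $\sigma^*f(E)$ is the tensor product of $E$ or $E^*$ with a line bundle.

The domain of $f$ is therefore covered by finitely many closed analytic subsets, on each of which $f$ agrees with one standard map. As the domain is connected, one of these subsets is the whole of it.
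\end{prf}

In particular the metric has no nonzero local Killing fields, and two stable bundles have isometric pointed neighbourhoods exactly when a standard map takes one to the other.

\end{document}
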